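\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\imag}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Abf}{\boldsymbol{A}}
\newcommand{\Ibf}{\boldsymbol{I}}
\newcommand{\Mbf}{\boldsymbol{M}}
\newcommand{\Pbf}{\boldsymbol{P}}
\newcommand{\Qbf}{\boldsymbol{Q}}
\newcommand{\Ubf}{\boldsymbol{U}}
\newcommand{\ubf}{\boldsymbol{u}}
\newcommand{\gbf}{\boldsymbol{g}}
\newcommand{\grass}[3]{{\mathcal{G}}_{#2,#3}^{\mathbb{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\allowdisplaybreaks[1]

\begin{document}

\title{Volume of Metric Balls in High-Dimensional Grassmann Manifolds via Exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pitaval, Wei, Tirkkonen and Corander showed that the volume of a chordal ball in a high-dimensional complex Grassmann manifold is asymptotically a difference of two error functions. In this paper, their result and its finite-size correction are given a short proof that uses only textbook probability. First, the squared distance is written as a partial sum of exchangeable variables with zero total, from which its exact mean and variance follow. The sum of squares of these variables is then shown to concentrate, because deleting a row and a column of a matrix cannot increase its Frobenius norm. Lastly, selecting the summands by coin tosses makes them conditionally independent and gives the Gaussian limit. The density of the principal angles is never needed. The argument covers every regime in which the corrected formula is asymptotically valid, and it applies to real Grassmann manifolds as well.
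\end{abstract}

\section{Introduction}

The subspaces of a fixed dimension in $\mathbb{C}^n$ form a Grassmann manifold. Codes in this manifold are commonly measured with the chordal distance~\cite{Conway}, and both their packing bounds~\cite{Barg} and their quantization bounds~\cite{Dai} are expressed through the normalized volume of a metric ball. This volume is the distribution function of the distance between a fixed subspace and a uniformly random one.

For radius at most one, the volume was computed in~\cite{Dai}. For arbitrary radius and large dimensions, Pitaval, Wei, Tirkkonen and Corander~\cite{PWTC} obtained a Gaussian formula, which was later interpreted as a comparison with spherical caps~\cite{PWTH}. Their derivation has three substantial inputs: the joint density of the principal angles, Johansson's central limit theorem for the Jacobi ensemble~\cite{Johansson}, and, for the finite-size correction, a Painlev\'e~V equation~\cite{BCE}.

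The same random variable has been studied in probability as the squared norm of a block of a Haar matrix. Its asymptotic normality was proved with zonal polynomials in the real case~\cite{Rains}, and over both fields by estimating cumulants of all orders with the Weingarten calculus~\cite{DR}. Cumulant estimates are also the tool of the recent work~\cite{Guo}. Other routes to limit theorems for linear eigenvalue statistics go through tridiagonal models~\cite{DP}, recurrences of orthogonal polynomials~\cite{BD}, or Stein's method~\cite{LLW}, all of which start from the eigenvalue density or a matrix model for it. Closest to the present work is the direct argument of Donati-Martin and Rouault~\cite{DRrandom}, see also~\cite[Sec.~5]{BDR}. It treats a block of random size whose rows and columns are both selected by coin tosses, and it requires mixed moments of order eight of the entries of a Haar matrix.

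Our aim is a proof of the formulas of~\cite{PWTC} that needs none of these tools. We regard the random subspace as spanned by $q$ vectors out of a random orthonormal basis, so that the squared distance is a sum over a sample of size $q$ from a population of size $n$. Two classical ideas then apply. One is H\'ajek's comparison of a sample of fixed size with a sample drawn by coin tosses~\cite{Hajek}. The other, due to Chernoff and Teicher~\cite{CT}, is that a central limit theorem for exchangeable variables with zero total comes down to controlling their sum of squares. What we need of both is proved below in a few lines. The contribution of this paper is to bring these ideas to the volume problem, and to control the sum of squares by a one-line inequality, see~\eqref{eq:key}. As a result, the only integrals to be evaluated are low moments of a quadratic form in a single random unit vector.

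Section~II fixes the notation and states the formulas to be proved. Section~III computes the required moments, and Section~IV completes the proof. Section~V applies the argument to the real field, and Section~VI concludes. The appendices contain complements that the proof does not use.

\section{Preliminaries}

\subsection{Chordal Distance and Normalized Volume}

Let $\grass{C}{n}{p}$ be the set of $p$-dimensional subspaces of $\mathbb{C}^n$. As in~\cite{PWTC}, we take $1\leq p\leq q$ and $p+q\leq n$ throughout. If the columns of $\Pbf$ and $\Qbf$ are orthonormal bases of $P\in\grass{C}{n}{p}$ and $Q\in\grass{C}{n}{q}$, the squared chordal distance is
\begin{equation}
d_c^2(P,Q)=p-\|\Pbf^\dag\Qbf\|_F^2\in[0,p].
\end{equation}
Fix the center $P$, draw $Q$ from the unitarily invariant probability measure $\mu$ on $\grass{C}{n}{q}$, and put $X=d_c^2(P,Q)$. The ball of radius $r$ has normalized volume
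\begin{equation}\label{eq:vol}
\mu(B(r))=\Pr\{0\leq X\leq r^2\}.
\end{equation}

\subsection{Gaussian Volume Formulas}

A Gaussian variable with mean $c$ and variance $s$ falls in $[0,r^2]$ with probability
\begin{equation}
G_{c,s}(r)=\frac12\erf\left(\frac{c}{\sqrt{2s}}\right)-\frac12\erf\left(\frac{c-r^2}{\sqrt{2s}}\right).
\end{equation}
Define
\begin{equation}\label{eq:par}
\alpha=\frac{n+2p-2q}{4},\qquad \beta=\frac{p(n-q)}{n},\qquad \kappa_2=\frac{pq(n-p)(n-q)}{n^2(n^2-1)}.
\end{equation}
The main result of~\cite{PWTC} concerns the regime
\begin{equation}\label{eq:regime}
n,p,q\to\infty\quad\text{with $q-p$ and $n-p-q$ fixed.}
\end{equation}
It states that $X-\alpha$ converges in distribution to a centered Gaussian with variance $1/16$, that is,
\begin{equation}\label{eq:A}
\sup_{r\geq0}\left|\mu(B(r))-G_{\alpha,1/16}(r)\right|\longrightarrow0 .
\end{equation}
Its finite-size correction states that $\beta$ and $\kappa_2$ are the exact mean and variance of $X$, and that
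\begin{equation}\label{eq:B}
\sup_{r\geq0}\left|\mu(B(r))-G_{\beta,\kappa_2}(r)\right|\longrightarrow0 .
\end{equation}

We prove all of these statements. Moreover, we obtain~\eqref{eq:B} under the sole condition
\begin{equation}\label{eq:general}
\min(q,n-q)\to\infty,
\end{equation}
which allows $p$ to stay fixed or to grow at any rate. Appendix~\ref{app:nec} shows that~\eqref{eq:general} is also necessary for~\eqref{eq:B}.

\subsection{Standard Facts}

Apart from elementary inequalities and Slutsky's lemma, the proof uses three facts.
\begin{enumerate}
\item The columns $\ubf_1,\dots,\ubf_n$ of a Haar unitary matrix $\Ubf$ are exchangeable, i.e., their joint law is invariant under permutations. The first $q$ of them span a subspace with law $\mu$. The vector $\ubf_1$ is uniform on the unit sphere, and given $\ubf_1$, the vector $\ubf_2$ is uniform on the unit sphere of $\ubf_1^\perp$.
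\item The direction of a standard complex Gaussian vector $\gbf$ is uniform and independent of its length. The variables $z_j=|g_j|^2$ are independent exponentials with mean $1$. Their central moments of orders two, three and four are $1$, $2$ and $9$.
\item If the characteristic functions of real random variables $Z_k$ converge pointwise to $\e^{-t^2/2}$, then $Z_k$ converges in distribution to a standard Gaussian $Z$ (L\'evy). Such convergence in distribution implies $\Pr\{Z_k\in I\}\to\Pr\{Z\in I\}$ uniformly over all intervals $I$ (P\'olya).
\end{enumerate}

\section{Exact Moments and Concentration}

\subsection{Distance as an Exchangeable Sum}

Let $\Abf=\Pbf\Pbf^\dag-\frac pn\Ibf$, so that $\tr\Abf=0$ and $\|\Abf\|_F^2=p(n-p)/n$. Put
\begin{equation}
\xi_i=\ubf_i^\dag\Abf\ubf_i,\qquad S_k=\xi_1+\dots+\xi_k,\qquad S_0=0 .
\end{equation}
The $\xi_i$ are exchangeable and $S_n=\tr\Abf=0$, so each has mean zero. Taking $Q$ to be the span of $\ubf_1,\dots,\ubf_q$ gives
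\begin{equation}\label{eq:XS}
X=p-\sum_{i=1}^q\Big(\xi_i+\frac pn\Big)=\beta-S_q .
\end{equation}
Write $v=\Ebb[\xi_1^2]$. From $\Ebb[\xi_1S_n]=0$ we get $\Ebb[\xi_1\xi_2]=-v/(n-1)$, and hence
\begin{equation}\label{eq:varS}
\Ebb[S_k^2]=\frac{k(n-k)}{n-1}\,v\leq kv,\qquad 0\leq k\leq n .
\end{equation}

\subsection{Quadratic Forms on a Sphere}

Let $\Mbf$ be an $\ell\times\ell$ Hermitian matrix with eigenvalues $\lambda_j$, and let $\ubf$ be uniform on the unit sphere of $\mathbb{C}^\ell$. Realize $\ubf$ as $\gbf/\|\gbf\|$ in an eigenbasis of $\Mbf$. Since length and direction are independent,
\begin{equation}\label{eq:polar}
\Ebb\big[(\ubf^\dag\Mbf\ubf)^k\big]=\frac{\Ebb\big[(\sum_j\lambda_jz_j)^k\big]}{\Ebb\big[(\sum_jz_j)^k\big]} .
\end{equation}
For $k=2$ this reads
\begin{equation}\label{eq:sphere}
\Ebb\big[(\ubf^\dag\Mbf\ubf)^2\big]=\frac{(\tr\Mbf)^2+\|\Mbf\|_F^2}{\ell(\ell+1)} .
\end{equation}
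In particular,
\begin{equation}\label{eq:v}
v=\frac{\|\Abf\|_F^2}{n(n+1)}=\frac{p(n-p)}{n^2(n+1)} .
\end{equation}
Together with~\eqref{eq:XS} and~\eqref{eq:varS}, this already gives the exact mean and variance,
\begin{equation}\label{eq:meanvar}
\Ebb[X]=\beta,\qquad \mathbb{V}[X]=\frac{q(n-q)}{n-1}\,v=\kappa_2 .
\end{equation}

Now take $k=4$ and $\Mbf=\Abf$ in~\eqref{eq:polar}. As $\sum_j\lambda_j=0$, each $z_j$ in the numerator may be replaced by $z_j-1$. The numerator is then $9\sum_j\lambda_j^4+3\sum_{i\neq j}\lambda_i^2\lambda_j^2\leq9\|\Abf\|_F^4$. The denominator is at least $n^2(n+1)^2$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:fourth}
\Ebb[\xi_1^4]\leq9v^2,\qquad \Ebb|\xi_1|^3\leq\sqrt{\Ebb[\xi_1^2]\,\Ebb[\xi_1^4]}\leq3v^{3/2}.
\end{equation}

\subsection{Concentration of the Sum of Squares}

We show that
\begin{equation}
R=\frac1{nv}\sum_{i=1}^n\xi_i^2
\end{equation}
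is close to its mean $1$. Condition on $\ubf_1$, write $\Abf$ in any orthonormal basis that begins with $\ubf_1$, and delete the first row and column. The remaining matrix $\Mbf$ represents the quadratic form of $\Abf$ on $\ubf_1^\perp$. It has $\tr\Mbf=-\xi_1$ and $\|\Mbf\|_F^2\leq\|\Abf\|_F^2=n(n+1)v$. Applying~\eqref{eq:sphere} with $\ell=n-1$ gives
\begin{equation}\label{eq:key}
\Ebb[\xi_2^2\mid\ubf_1]\leq\frac{\xi_1^2+n(n+1)v}{n(n-1)} .
\end{equation}
We multiply by $\xi_1^2$, take expectations and use~\eqref{eq:fourth} to find
\begin{align}
n^2v^2\,\Ebb[R^2]&=n\,\Ebb[\xi_1^4]+n(n-1)\,\Ebb[\xi_1^2\xi_2^2]\nonumber\\
&\leq(n+1)\,\Ebb[\xi_1^4]+n(n+1)v^2\;\leq\;(n+1)(n+9)v^2 .\label{eq:R2}
\end{align}
Since $n\geq2$, the variance of $R$ is at most $10/n+9/n^2\leq16/n$, and so
\begin{equation}\label{eq:R}
\Ebb|R-1|\leq\frac4{\sqrt n}.
\end{equation}

\section{Asymptotic Analysis}

\subsection{Selection of the Summands by Coin Tosses}

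Let $\varepsilon_1,\dots,\varepsilon_n\in\{0,1\}$ be independent of each other and of $\Ubf$, each with mean $\rho=q/n$. Their sum $N$ has mean $q$ and variance
\begin{equation}
m=\frac{q(n-q)}{n}\leq\frac n4 .
\end{equation}
We normalize by $\tau=\sqrt{mv}$, and note from~\eqref{eq:meanvar} that $\tau^2=(1-1/n)\kappa_2$.

Following H\'ajek~\cite{Hajek}, we replace $S_q$ by $S_N$. Given $N$, the difference is, up to sign, a sum of $|N-q|$ distinct $\xi_i$. By exchangeability and~\eqref{eq:varS},
\begin{equation}
\Ebb[(S_N-S_q)^2]\leq v\,\Ebb|N-q|\leq v\sqrt m=\frac{\tau^2}{\sqrt m}.
\end{equation}
Consequently, for every real $t$,
\begin{equation}\label{eq:step1}
\left|\Ebb\,\e^{\imag tS_q/\tau}-\Ebb\,\e^{\imag tS_N/\tau}\right|\leq\frac{|t|}{\tau}\,\Ebb|S_N-S_q|\leq\frac{|t|}{m^{1/4}} .
\end{equation}

Given the coins, $\sum_i\varepsilon_i\xi_i$ is a sum of $N$ distinct $\xi_i$, so it has the same law as $S_N$. It also equals $\sum_i(\varepsilon_i-\rho)\xi_i$, because $S_n=0$. Given $\Ubf$, the terms of this last sum are independent. With $\varphi(x)=\Ebb\,\e^{\imag x(\varepsilon_1-\rho)}$, we thus have
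\begin{equation}\label{eq:product}
\Ebb\,\e^{\imag tS_N/\tau}=\Ebb\prod_{i=1}^n\varphi(t\xi_i/\tau).
\end{equation}

\subsection{Gaussian Limit of the Characteristic Function}

The centered variable $\varepsilon_1-\rho$ has variance $s=m/n\leq1/4$, and its third absolute moment is at most $s$. A centered Gaussian with variance $s$ has third absolute moment $\sqrt{8/\pi}\,s^{3/2}$, which is also at most $s$. Expanding both characteristic functions to second order gives
\begin{equation}
\big|\varphi(x)-\e^{-sx^2/2}\big|\leq\frac{s|x|^3}{3},\qquad x\in\mathbb{R}.
\end{equation}
At the points $x=t\xi_i/\tau$, the product of the $n$ Gaussian factors is $\e^{-t^2R/2}$. For numbers of modulus at most one, $|\prod_ia_i-\prod_ib_i|\leq\sum_i|a_i-b_i|$. Hence~\eqref{eq:product} and~\eqref{eq:fourth} yield
\begin{equation}\label{eq:step2}
\left|\Ebb\,\e^{\imag tS_N/\tau}-\Ebb\,\e^{-t^2R/2}\right|\leq\frac{ns|t|^3}{3\tau^3}\,\Ebb|\xi_1|^3\leq\frac{|t|^3}{\sqrt m}.
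\end{equation}
Finally, since $R\geq0$ and $n\geq4m$, the bound~\eqref{eq:R} gives
\begin{equation}\label{eq:step3}
\left|\Ebb\,\e^{-t^2R/2}-\e^{-t^2/2}\right|\leq\frac{t^2}2\,\Ebb|R-1|\leq\frac{t^2}{\sqrt m}.
\end{equation}
Adding~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3}, we obtain for all $n,p,q$ and all real $t$
\begin{equation}\label{eq:cf}
\left|\Ebb\,\e^{\imag t(\beta-X)/\tau}-\e^{-t^2/2}\right|\leq\frac{|t|}{m^{1/4}}+\frac{t^2+|t|^3}{m^{1/2}} .
\end{equation}

\subsection{Asymptotic Volume and Its Finite-size Correction}

Assume~\eqref{eq:general}. Then $m\geq\frac12\min(q,n-q)\to\infty$ and $\tau^2/\kappa_2\to1$. By~\eqref{eq:cf} and Fact~3, $(X-\beta)/\sqrt{\kappa_2}$ converges in distribution to a standard Gaussian, uniformly over intervals. In view of~\eqref{eq:vol}, the choice of interval $[-\beta/\sqrt{\kappa_2},\,(r^2-\beta)/\sqrt{\kappa_2}]$ gives
\begin{equation}
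\mu(B(r))=\frac12\erf\left(\frac{\beta}{\sqrt{2\kappa_2}}\right)-\frac12\erf\left(\frac{\beta-r^2}{\sqrt{2\kappa_2}}\right)+o(1)
\end{equation}
uniformly in $r$. This proves~\eqref{eq:B}.

In the regime~\eqref{eq:regime}, both $n-2p$ and $n-2q$ are constant. Thus~\eqref{eq:general} holds, and
\begin{equation}\label{eq:limits}
\beta-\alpha=-\frac{(n-2p)(n-2q)}{4n}\longrightarrow0,\qquad\kappa_2\longrightarrow\frac1{16}.
\end{equation}
By Slutsky's lemma, $4(X-\alpha)$ also converges to a standard Gaussian. The interval $[-4\alpha,\,4(r^2-\alpha)]$ now gives
\begin{equation}
\mu(B(r))=\frac12\erf\left(2\sqrt2\,\alpha\right)-\frac12\erf\left(2\sqrt2\,(\alpha-r^2)\right)+o(1)
\end{equation}
uniformly in $r$. This proves~\eqref{eq:A} and completes the proof. In terms of the linear statistic $Y=X-p/2$ used in~\cite{PWTC}, we have shown that $Y$ converges to a Gaussian with mean $(n-2q)/4$ and variance $1/16$.

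\section{Application to Real Grassmann Manifolds}

A counterpart of these formulas over the real field is asked for in the conclusion of~\cite{PWTC}. For dimensions growing proportionally, one can be read off from~\cite{DR}. The present proof gives it under~\eqref{eq:general}, with only a change of constants.

Let $\Ubf$ be Haar orthogonal and $\gbf$ real. The variables $z_j=g_j^2$ have mean $1$, variance $2$ and fourth central moment $60$. Then~\eqref{eq:polar} gives
\begin{equation}
\Ebb\big[(\ubf^T\Mbf\ubf)^2\big]=\frac{(\tr\Mbf)^2+2\|\Mbf\|_F^2}{\ell(\ell+2)},\qquad v=\frac{2p(n-p)}{n^2(n+2)},\qquad\Ebb[\xi_1^4]\leq15v^2,
\end{equation}
and so $\Ebb|\xi_1|^3\leq4v^{3/2}$. Inequality~\eqref{eq:key} remains true, since
\begin{equation}
\Ebb[\xi_2^2\mid\ubf_1]\leq\frac{\xi_1^2+n(n+2)v}{(n-1)(n+1)}\leq\frac{\xi_1^2+n(n+1)v}{n(n-1)} .
\end{equation}
Hence~\eqref{eq:R2} holds with $15$ in place of $9$, and $\Ebb|R-1|\leq5/\sqrt n$. With these two estimates, Section~IV gives~\eqref{eq:cf} with its right-hand side doubled. It follows that under~\eqref{eq:general}, balls in $\grass{R}{n}{q}$ satisfy
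\begin{equation}
\sup_{r\geq0}\left|\mu(B(r))-G_{\beta,\kappa_2^{\mathbb{R}}}(r)\right|\longrightarrow0,\qquad\kappa_2^{\mathbb{R}}=\frac{2pq(n-p)(n-q)}{n^2(n-1)(n+2)},
\end{equation}
where $\beta$ and $\kappa_2^{\mathbb{R}}$ are the exact mean and variance by~\eqref{eq:XS} and~\eqref{eq:varS}. In the regime~\eqref{eq:regime}, formula~\eqref{eq:A} holds with $1/8$ in place of $1/16$.

\section{Conclusion}

We derived the Gaussian volume formula of~\cite{PWTC} and its finite-size correction from the exchangeability of a random orthonormal basis. The geometry enters only through the second and fourth moments of a quadratic form on a sphere. What remains is the usual proof of the central limit theorem for independent summands. The same argument works over the real and complex fields and for any growth of the dimensions satisfying~\eqref{eq:general}.

The bound~\eqref{eq:cf} is explicit, but it was not optimized. In particular, it does not account for the high accuracy that the corrected formula shows in the low-dimensional simulations of~\cite{PWTC}.

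\appendices

\section{Necessity of Condition~\eqref{eq:general}}\label{app:nec}

Let $k=\min(q,n-q)$, so that $p\leq k\leq n/2$. The distance from $\beta$ to the nearer endpoint of $[0,p]$ is $pk/n$, and
\begin{equation}
\frac{(pk/n)^2}{\kappa_2}=\frac{pk(n^2-1)}{(n-p)(n-k)}\leq4k^2 .
\end{equation}
This endpoint therefore lies within $2k$ standard deviations of $\beta$. Since $\mu(B(\sqrt p))=1$, we get
\begin{equation}
\mu(B(\sqrt p))-G_{\beta,\kappa_2}(\sqrt p)\geq\Pr\{Z>2k\}
\end{equation}
for a standard Gaussian $Z$. Thus~\eqref{eq:B} fails whenever $k$ is bounded along a subsequence.

\section{Third Cumulant}

The third cumulant, obtained in~\cite{PWTC} from the Painlev\'e equation, follows in the same way as the variance. Let $n\geq3$ and $w=\Ebb[\xi_1^3]$. By~\eqref{eq:polar},
\begin{equation}
w=\frac{2\tr\Abf^3}{n(n+1)(n+2)},\qquad\tr\Abf^3=\frac{p(n-p)(n-2p)}{n^2}.
\end{equation}
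The relations $\Ebb[\xi_1^2S_n]=\Ebb[\xi_1\xi_2S_n]=0$ give $\Ebb[\xi_1^2\xi_2]=-w/(n-1)$ and $\Ebb[\xi_1\xi_2\xi_3]=2w/((n-1)(n-2))$. Hence
\begin{equation}
\Ebb[S_q^3]=qw\left(1-\frac{3(q-1)}{n-1}+\frac{2(q-1)(q-2)}{(n-1)(n-2)}\right)=\frac{q(n-q)(n-2q)}{(n-1)(n-2)}\,w,
\end{equation}
and the third cumulant of $X$ is
\begin{equation}
\kappa_3=-\Ebb[S_q^3]=-\frac{2pq(n-p)(n-q)(n-2p)(n-2q)}{n^3(n^2-1)(n^2-4)} .
\end{equation}

\section{Exact Integral Formula}

The derivation in~\cite{PWTC} passes through an exact Fourier integral for the volume, which our proof bypasses. We recall it for comparison and claim no simplification of this step. The unordered squared sines of the principal angles sum to $X$, and their density on $[0,1]^p$ is~\cite{Dai}
\begin{equation}
C\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^px_j^{n-p-q}(1-x_j)^{q-p},\qquad C=\prod_{j=1}^p\frac{(n-j)!}{j!\,(q-j)!\,(n-q-j)!}.
\end{equation}
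Expanding the two Vandermonde determinants and integrating term by term (Andr\'eief's identity) gives
\begin{equation}
\Ebb\,\e^{-\imag\nu X}=p!\,C\det\left(\int_0^1x^{a_{ij}-1}(1-x)^{b-1}\e^{-\imag\nu x}\dd x\right)_{i,j=1}^p,
\end{equation}
with $a_{ij}=i+j+n-p-q-1$ and $b=q-p+1$. Each entry is Euler's integral for the confluent hypergeometric function. As $X$ has no atoms, L\'evy's inversion formula yields
\begin{equation}
\mu(B(r))=\frac{p!\,C}{2\pi}\lim_{L\to\infty}\int_{-L}^{L}\frac{\e^{\imag r^2\nu}-1}{\imag\nu}\det\big(\mathrm{B}(a_{ij},b)\,{}_1F_1(a_{ij},a_{ij}+b;-\imag\nu)\big)\dd\nu,
\end{equation}
where $\mathrm{B}$ is the Beta function.

\begin{thebibliography}{17}

\bibitem{Conway}
J.~H. Conway, R.~H. Hardin, and N.~J.~A. Sloane, ``Packing lines, planes, etc.: Packings in Grassmannian spaces,'' \emph{Exper. Math.}, vol.~5, pp. 139--159, 1996.

\bibitem{Barg}
A.~Barg and D.~Nogin, ``Bounds on packings of spheres in the Grassmann manifold,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~9, pp. 2450--2454, 2002.

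\bibitem{Dai}
W.~Dai, Y.~Liu, and B.~Rider, ``Quantization bounds on Grassmann manifolds and applications to MIMO communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~3, pp. 1108--1123, 2008.

\bibitem{PWTC}
R.-A. Pitaval, L.~Wei, O.~Tirkkonen, and J.~Corander, ``Volume of metric balls in high-dimensional complex Grassmann manifolds,'' 2015, arXiv:1508.00256.

\bibitem{PWTH}
R.-A. Pitaval, L.~Wei, O.~Tirkkonen, and C.~Hollanti, ``Density of spherically-embedded Stiefel and Grassmann codes,'' 2016, arXiv:1607.03132.

\bibitem{Johansson}
K.~Johansson, ``On random matrices from the compact classical groups,'' \emph{Ann. Math.}, vol. 145, no.~3, pp. 519--545, 1997.

\bibitem{BCE}
E.~Basor, Y.~Chen, and T.~Ehrhardt, ``Painlev\'e V and time-dependent Jacobi polynomials,'' \emph{J. Phys. A: Math. Theor.}, vol.~43, 2010.

\bibitem{Rains}
E.~M. Rains, ``Normal limit theorems for symmetric random matrices,'' \emph{Probab. Theory Relat. Fields}, vol. 112, pp. 411--423, 1998.

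\bibitem{DR}
C.~Donati-Martin and A.~Rouault, ``Truncations of Haar distributed matrices, traces and bivariate Brownian bridges,'' 2010, arXiv:1007.1366.

\bibitem{Guo}
J.~Guo, ``Conditional Gaussian limits and character laws for randomized symmetric-group representations,'' 2026, arXiv:2611.16154.

\bibitem{DP}
I.~Dumitriu and E.~Paquette, ``Global fluctuations for linear statistics of $\beta$-Jacobi ensembles,'' 2012, arXiv:1203.6103.

\bibitem{BD}
J.~Breuer and M.~Duits, ``Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients,'' \emph{J. Amer. Math. Soc.}, vol.~30, pp. 27--66, 2017.

\bibitem{LLW}
G.~Lambert, M.~Ledoux, and C.~Webb, ``Quantitative normal approximation of linear statistics of $\beta$-ensembles,'' 2017, arXiv:1706.10251.

\bibitem{DRrandom}
C.~Donati-Martin and A.~Rouault, ``Random truncations of Haar distributed matrices and bridges,'' 2013, arXiv:1302.6539.

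\bibitem{BDR}
V.~Beffara, C.~Donati-Martin, and A.~Rouault, ``Bridges and random truncations of random matrices,'' 2013, arXiv:1312.2382.

\bibitem{Hajek}
J.~H\'ajek, ``Limiting distributions in simple random sampling from a finite population,'' \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, vol.~5, pp. 361--374, 1960.

\bibitem{CT}
H.~Chernoff and H.~Teicher, ``A central limit theorem for sums of interchangeable random variables,'' \emph{Ann. Math. Statist.}, vol.~29, no.~1, pp. 118--130, 1958.

\end{thebibliography}

\end{document}
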